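# DIRAC CURRENT AND THE HISTORY OF AN EXPANDING SPACETIME

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** We study the momentum-resolved Dirac current in a flat universe with an arbitrary non-decreasing scale factor. If there is a particle horizon, the vacuum current at a single instant determines the entire past expansion, and hence the pair production, up to at most two possibilities. The second possibility does occur, and one sign removes it. We also obtain an exact dispersion formula for the pair number in terms of the current. No horizon is needed for ages up to $\pi/2m$. This limit is sharp, since older inflationary universes belong to continuous families with a common current. In contrast to its current, the pair spectrum of the radiation dominated universe is shared by infinitely many expanding histories with the same horizon.

## 1 Introduction

An expanding universe produces massive spin-$\frac12$ particles [1]. The number of pairs depends on a definition of particles, while the current $\bar\psi\gamma^\mu\psi$ of a given mode does not. It is therefore natural to ask how much of the production can be read from the current.

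Sarkar, Biswas and Shaw [2] studied this question for the Schrödinger model $a=a_0t$ and for de Sitter spacetime, where exact solutions are available [3]. They computed asymptotic currents and interpreted their rotation and oscillation as signs of pair production. The interpretation was qualitative, and they proposed the study of other expanding spacetimes. Our aim is to make the connection exact without choosing a scale factor.

Let us recall what has been found since then. Kinetic theory expresses the pair number through the current together with the scalar density [4]. For monotonic expansion the pair number stays below $\frac12$ [5]. The two parameters of a solvable expansion law can be estimated from fermionic entanglement [6]. For bosonic modes, inverse scattering recovers a general history when both amplitude and phase are given [7,8]. The particle number alone does not suffice there, as is shown by exchanging expansion and contraction.

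The vacuum Dirac current fixes only the modulus of a reflection coefficient. We thus meet a phaseless inverse problem [9], and such problems usually have many solutions. Our main result is that expansion itself supplies the missing phase: *at most two expanding universes with a particle horizon have the same vacuum current at a given instant.*

The method is to continue the modes to complex momentum. The mode equation is then a Zakharov–Shabat system. Klaus and Shaw [10] showed that its eigenvalues are purely imaginary for a single-lobe potential, and counted them. These eigenvalues are the poles of the reflection coefficient. We need the zeros as well, and obtain them from a nonlinear counterpart of Pólya's theorem on transforms of monotonic functions [11]. We then show how to locate both from the current.

Section **2** sets up the current and section **3** develops the method. In section **4** we derive the dispersion formula and treat universes with and without a horizon. Section **5** interprets the results. Section **6** compares the current with the pair spectrum in the radiation dominated universe, and section **7** concludes.

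## 2 The Dirac Equation and Its Current

We take
$$ds^2=dt^2-a^2d\mathbf x^2=a^2(d\eta^2-d\mathbf x^2)$$
and a fixed mass $m>0$. The observation is made at $\eta=0$, where $a=1$. We put $M=ma$, and a prime denotes $d/d\eta$.

By an *expanding history* we mean a continuous non-decreasing function $M$ on $(-\infty,0]$, with $M(-\infty)=0$ and $M(0)=m$, which is $C^1$ on the interval $(-L,0]$ where it is positive. There is a particle horizon when $L<\infty$. The age $T\le\infty$ is given by
$$mT=\int_{-\infty}^0M\,d\eta .$$

After removing the factor $a^{-3/2}e^{i\mathbf k\cdot\mathbf x}$, the Dirac equation reads $i\Psi'=(\boldsymbol\alpha\cdot\mathbf k+\beta M)\Psi$. We use $\boldsymbol\alpha=\sigma_3\otimes\boldsymbol\sigma$ and $\beta=\sigma_1\otimes1$, with $\mathbf k$ along the third axis. The normalized modes of initially positive frequency are
$$\Psi=c_+\,\psi\otimes|\!\uparrow\rangle+c_-\,\sigma_1\psi\otimes|\!\downarrow\rangle,\qquad |c_+|^2+|c_-|^2=1,$$
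where
$$i\psi'=(k\sigma_3+M\sigma_1)\psi,\qquad|\psi|=1,\qquad\psi_2(-\infty)=0.\tag{1}$$
Define the unit vector $(S,K,J)=\psi^\dagger\boldsymbol\sigma\psi$ and the polarization $\mathbf s=c^\dagger\boldsymbol\sigma c$. Using $\sigma_3\sigma_1=i\sigma_2$ we get
$$\Psi^\dagger\boldsymbol\alpha\Psi=J\,\hat{\mathbf k}+K\,\hat{\mathbf k}\times\mathbf s,\qquad\bar\Psi\Psi=S,\qquad\frac{dJ}{dt}=2mK.\tag{2}$$

In the initial vacuum the two states orthogonal to these modes are filled. As $\boldsymbol\alpha$ is traceless, they carry the current $-2J\hat{\mathbf k}$. We therefore call $J(k)$, $k>0$, evaluated at $\eta=0$, the *vacuum current*.

The pair number per spin state, referred to the Hamiltonian at $\eta=0$, is [4]
$$n(k)=\frac12\left(1-\frac{kJ+mS}{\sqrt{k^2+m^2}}\right).\tag{3}$$
This is the number that remains if the expansion stops at that instant.

## 3 Basic Principles of the Complex Momentum Method

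Put $z=-ik$ and $X=(x,y)^T=(\psi_1,i\psi_2)^T$. Then Eq.(1) becomes
$$X'=AX,\qquad A=z\sigma_3+M\varepsilon,\qquad\varepsilon=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\tag{4}$$
and $f=y/x$ obeys
$$f'=M(1+f^2)-2zf.\tag{5}$$
For real $k$ we have
$$J=\frac{1-|f|^2}{1+|f|^2},\qquad -K+iS=\frac{2f}{1+|f|^2}.\tag{6}$$

### 3.1 The vacuum solution

Let $\operatorname{Re}z\ge0$, $z\ne0$, and consider the times at which $M\le|z|/4$. Define
$$\Omega=z\sqrt{1-M^2/z^2},\qquad\tau=\frac M{z+\Omega},\qquad\rho=\frac{f-\tau}{1-\tau f}.$$
Here $\operatorname{Re}\Omega\ge0$, and $(1,\tau)^T$ is an eigenvector of $A$. Equation (5) gives
$$\rho'=-2\Omega\rho-\frac{zM'}{2\Omega^2}(1-\rho^2).$$
With the condition $f(-\infty)=0$, this is equivalent to
$$\rho(\eta)=-\int_{-\infty}^\eta e^{-2\int_s^\eta\Omega}\;\frac{zM'}{2\Omega^2}\,(1-\rho^2)\,ds.\tag{7}$$
Since $|z/2\Omega^2|\le8/(15|z|)$, the right side is a contraction on $\sup|\rho|\le\frac12$. Its fixed point satisfies $|\rho|\le2M/(3|z|)$. Hence there is exactly one solution with $f(-\infty)=0$, and
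$$|f|\le2M/|z|\qquad\text{when }M\le|z|/4.\tag{8}$$

We continue this solution to $\eta=0$ by Eq.(4) and write $F(z)=f(0,z)$. The iteration of Eq.(7) converges locally uniformly in $z$. Thus $F$ is meromorphic for $\operatorname{Re}z>0$ and, as a map to the Riemann sphere, continuous up to the imaginary axis away from $0$. Also $F(\bar z)=\overline{F(z)}$.

### 3.2 Zeros and poles

Let $z=\kappa-ik$ with $\kappa\ge0$ and $k>0$. From Eq.(4),
$$(\operatorname{Im}\bar xy)'=2k\operatorname{Re}\bar xy,\qquad(|y|^2)'=2M\operatorname{Re}\bar xy-2\kappa|y|^2 .$$
Therefore $G=\operatorname{Im}\bar xy-k|y|^2/M$ satisfies
$$G'=k|y|^2\left(\frac{2\kappa}M+\frac{M'}{M^2}\right)\ge0\qquad\text{on }(-L,0].\tag{9}$$

The component $x$ is bounded as $\eta\downarrow-L$. Indeed, $|X|$ is constant for $\kappa=0$, while for $\kappa>0$ the ratio $x'/x=z-Mf$ has positive real part at early times. By Eq.(8), $G=|x|^2O(M)\to0$.

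The zeros of $y$ in $(-L,0]$ are isolated, since $y'=Mx\ne0$ there, and $M'>0$ on some interval. Hence $G(0)>0$. It follows that $F$ is finite and non-zero, and that
$$m\operatorname{Im}F(\kappa-ik)>k\,|F(\kappa-ik)|^2.\tag{10}$$

All zeros and poles thus lie on the axis $z=\kappa>0$. There $f=\tan\varphi$, with
$$\varphi'=M-\kappa\sin2\varphi\tag{11}$$
and $\varphi(-\infty)=0$. Write $\Phi(\kappa)=\varphi(0,\kappa)$. Both $F$ and $-1/F$ are real on this axis and have positive imaginary part below it. Their derivatives on the axis are therefore negative wherever they are regular, so $d\Phi/d\kappa<0$. By Eq.(8), $\Phi(\infty)=0$.

We next find $\Phi(0+)$. At early times
$$f=\int_{-\infty}^\eta e^{-2\kappa(\eta-s)}M(1+f^2)\,ds\ge0,$$
and $\varphi$ cannot cross zero downwards. So $\varphi\ge0$, and for every $\eta_1<0$,
$$\Phi(\kappa)\ge\int_{\eta_1}^0M\,d\eta-\kappa|\eta_1|.\tag{12}$$
If $T<\infty$, choose $\eta_1$ with $\int_{-\infty}^{\eta_1}M<\pi/2$. Since $\varphi'\le M$ while $0\le\varphi\le\pi/2$, we also get $\Phi(\kappa)\le mT+\kappa|\eta_1|$.

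Thus $\Phi$ decreases strictly from $mT$ to $0$. Define $N$ and $\kappa_1>\kappa_2>\dots$ by
$$\frac{N\pi}2<mT\le\frac{(N+1)\pi}2,\qquad\Phi(\kappa_j)=\frac{j\pi}2\quad(1\le j\le N),\tag{13}$$
with $N=\infty$ if $T=\infty$. Then $F$ has simple poles at the $\kappa_j$ with odd $j$ and simple zeros at those with even $j$. It has no others.

### 3.3 The function $F$ determines $M$

This is the Borg–Marchenko theorem for the system (4), for which a recovery procedure is also known [12]. We prove the form that we need by Bennewitz's method [13].

Let $M$ and $\tilde M$ be real, bounded and continuous. Suppose that, for all large $z$ with $\kappa=\operatorname{Re}z\ge0$, their equations (5) have solutions with $|f|,|\tilde f|\le1$ on $(-\infty,0]$ and $f(0)=\tilde f(0)$.

Take solutions of Eq.(4) with $X(0)=\tilde X(0)=(1,f(0))^T$ and $Y(0)=\tilde Y(0)=(0,1)^T$. At fixed $\eta$, the relation $x'/x=z-Mf$ gives $|X|,|\tilde X|\le Ce^{\kappa\eta}$. Also $|Y|,|\tilde Y|\le e^{-\kappa\eta}$. Since $\det[X,Y]=1$, the matrix
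$$P=[\tilde X,\tilde Y][X,Y]^{-1}$$
is bounded for these $z$.

Now $P$ is the quotient of the two fundamental matrices normalized at $\eta=0$. It is therefore entire in $z$, and $P(-z)=\varepsilon P(z)\varepsilon^{-1}$. By Liouville's theorem it does not depend on $z$. The coefficient of $z$ in $P'=\tilde AP-PA$ shows that $P$ is diagonal. The diagonal part then gives $P'=0$. So $P=1$ and $\tilde M=M$.

For real $k$, Eq.(10) gives $S>0$. With Eq.(6) we have a first consequence.

**Result 1.** *In every expanding history $S=+\sqrt{1-J^2-K^2}$. The functions $J(k)$ and $K(k)$ at one instant determine the history and the pair number.*

The vacuum current does not contain $K$. Section 4 deals with this missing information.

### 3.4 Darboux transformations

We shall use the following standard construction [14]. Replace $M\varepsilon$ in Eq.(4) by $U=\begin{pmatrix}0&-\bar q\\q&0\end{pmatrix}$. Let $v$ be a non-zero solution at $z=\kappa+i\omega$, with $\kappa>0$, and put
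$$\mathbf r=\frac{v^\dagger\boldsymbol\sigma v}{v^\dagger v},\qquad R=\mathbf r\cdot\boldsymbol\sigma .$$
Differentiation gives $R'=[i\omega\sigma_3+U,R]+\kappa(\sigma_3-R\sigma_3R)$. Consequently $D'+DA=\hat AD$, where
$$D=z-i\omega-\kappa R,\qquad\hat q=q-2\kappa(r_1+ir_2).\tag{14}$$
So $D$ carries solutions for $q$ into solutions for $\hat q$. For imaginary $z$ it is a non-zero multiple of a unitary matrix.

In particular, any real solution $\varphi$ of Eq.(11) gives
$$D=z-\kappa(\sigma_3\cos2\varphi+\sigma_1\sin2\varphi),\qquad\hat M=M-2\kappa\sin2\varphi=2\varphi'-M.\tag{15}$$

## 4 Solution of the Inverse Problem

Let $E=(\kappa_2,\kappa_1)\cup(\kappa_4,\kappa_3)\cup\dots$ be the set where $F(\kappa)<0$. For finite $N$ we put $\kappa_{N+1}=0$. The function
$$B(z)=\exp\int_E\frac{2z\,ds}{z^2-s^2}=\prod_{j\ \mathrm{odd},\ j\le N}\frac{(z+\kappa_j)(z-\kappa_{j+1})}{(z-\kappa_j)(z+\kappa_{j+1})}$$
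is meromorphic for $\operatorname{Re}z>0$, the product converging because $E$ has finite length. It has the same zeros and poles as $F$, and $|B|=1$ on the imaginary axis.

Hence $h=\log(F/B)$ is holomorphic in the half-plane and real on the positive axis. In the lower quadrant the integral defining $B$ has imaginary part in $[0,\pi]$, and $0<\arg F<\pi$ by Eq.(10). Thus $|\operatorname{Im}h|\le\pi$.

After a conformal map to the disc, a holomorphic function with bounded imaginary part belongs to the Hardy space $H^2$. It is therefore the Schwarz integral of its real boundary values, up to an imaginary constant [15]. Here those values are $\log|F(-ik)|=-\operatorname{artanh}J(|k|)$, and the constant vanishes. We obtain
$$F(z)=B(z)\exp\left[-\frac{2z}\pi\int_0^\infty\frac{\operatorname{artanh}J(s)}{s^2+z^2}\,ds\right].\tag{16}$$
Letting $z\to-ik$ and using Eqs.(3) and (6) gives the following.

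**Result 2.** *In every expanding history,*
$$n(k)=\frac12\left(1-\frac{kJ+m\sqrt{1-J^2}\,\sin\delta}{\sqrt{k^2+m^2}}\right),\tag{17}$$
$$\delta(k)=\frac{2k}\pi\,\mathrm{P}\!\!\int_0^\infty\frac{\operatorname{artanh}J(s)}{s^2-k^2}\,ds+\int_E\frac{2k\,ds}{s^2+k^2}.\tag{18}$$
*The history is determined by $J$ and the numbers $\kappa_j$. If $mT\le\pi/2$, then $E$ is empty. Among such histories, $J$ alone determines the history and the pair number.*

For older universes it remains to decide whether the $\kappa_j$ can be found from $J$.

### 4.1 Case-I: Universes with a Particle Horizon

Let $L<\infty$ and normalize $X(-L)=(1,0)^T$. Then $X$ is entire in $z$. Since $A(-z)^T=-A(z)$, at all times
$$x(z)x(-z)+y(z)y(-z)=1.\tag{19}$$
For imaginary $z$ we have $X(-z)=\overline{X(z)}$. Hence $J=x(z)x(-z)-y(z)y(-z)$ is an entire function of $k$. Its values on any interval determine the real function
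$$\Delta(\kappa)=J(i\kappa),\qquad\kappa>0.$$

Let $\varphi_-$ be the polar angle of the real solution at $z=-\kappa$, so that
$$\varphi_-'=M+\kappa\sin2\varphi_-,\qquad\varphi_-(-L)=0.$$
Equation (19) gives $\cos(\varphi_--\varphi)>0$ at all times. By continuity, $|\varphi_--\varphi|<\pi/2$.

Expansion fixes the sign of this difference. The argument is a Sturm comparison, of the kind that orders the imaginary eigenvalues of a damped string [16]. For the solution at $z=+\kappa$, put $u=x-2\kappa y/M$. Then
$$u'=-\kappa u-\left(M-\frac{2\kappa M'}{M^2}\right)y,\qquad y'=Mu+\kappa y.$$
The polar angle $\chi$ of $(u,y)$ obeys
$$\chi'=M+\kappa\sin2\chi-\frac{2\kappa M'}{M^2}\sin^2\chi\le M+\kappa\sin2\chi.$$
As $\eta\downarrow-L$ we have $y=O\big(\int_{-L}^\eta M\big)=o(M)$, so $\chi\to0$. The comparison theorem gives $\chi\le\varphi_-$.

The shear $(x,y)\mapsto(u,y)$ fixes the horizontal axis, so $\chi$ and $\varphi$ lie between the same multiples of $\pi$. Since $\cot\chi=\cot\varphi-2\kappa/M$, we have $\varphi\le\chi$. Therefore $d=\varphi_-(0)-\Phi$ lies in $[0,\pi/2)$. Dividing $J$ by the left side of Eq.(19), we find
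$$\Delta=\frac{\cos(2\Phi+d)}{\cos d}=\cos2\Phi-\tan d\,\sin2\Phi,\qquad\tan d\ge0.\tag{20}$$
With $\kappa_0=\infty$ and $\kappa_{N+1}=0$, Eqs.(13) and (20) give
$$\begin{aligned}\Delta(\kappa_j)&=(-1)^j&&(1\le j\le N),\\(-1)^j\Delta(\kappa)&<1\quad\text{for }\kappa_{j+1}<\kappa<\kappa_j&&(0\le j\le N).\end{aligned}\tag{21}$$

Now order the points $\kappa>0$ at which $\Delta=\pm1$ from larger to smaller values, and group consecutive points of equal sign into *blocks*. These points have no finite accumulation point. Indeed, $J$ is entire and is not constant, because $|J(k)|<1$ and $J(\infty)=1$.

By Eq.(21), for $j\le N$ the points in $[\kappa_j,\kappa_{j-1})$ form the $j$th block, and $\kappa_j$ is its least element. Any points in $(0,\kappa_N)$ form one further block. So if the current shows $\nu$ blocks, then
$$N=\nu\ \text{ or }\ N=\nu-1,\qquad\kappa_j=\text{least element of the $j$th block}.\tag{22}$$
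By Result 2, each choice of $N$ allows at most one history.

Suppose both occur, $M$ with $N=\nu$ and $\tilde M$ with $N=\nu-1$. Equation (16) gives
$$\tilde F=F\,\frac{z+(-1)^\nu\kappa_\nu}{z-(-1)^\nu\kappa_\nu}.\tag{23}$$
Apply Eq.(15) to $M$ with $\varphi=\varphi(\eta,\kappa_\nu)$. Since $2\varphi(0)=\nu\pi$, it changes $F$ in exactly this way. Also $D/z\to1$ uniformly in $\eta$, so by Eq.(8) the hypotheses of section 3.3 hold. Hence
$$\tilde M=M-2\kappa_\nu\sin2\varphi=2\varphi'-M.\tag{24}$$
Integrating this relation, and differentiating it at $\eta=0$, we find for the ages and the present Hubble rates
$$m(T+\tilde T)=\nu\pi,\qquad\tilde H=H-4(-1)^\nu\kappa_\nu.\tag{25}$$
By Eq.(13), $m\tilde T$ lies strictly between $(\nu-1)\pi/2$ and $\nu\pi/2$. Thus $\sin2mT=-\sin2m\tilde T\ne0$.

Finally we show that such pairs exist. Take the radiation dominated history $M=m(1+\eta/L)$, for which $T=L/2$. Fix $\nu\ge1$ and let $L\downarrow\nu\pi/m$. At the limiting value, $\Phi(\kappa)<\nu\pi/2$ for every $\kappa>0$. Continuity in $L$ therefore gives $\kappa_\nu\to0$. For $L$ near the limit, the function (24) satisfies
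$$\tilde M'\ge\frac mL-4\kappa_\nu(m+\kappa_\nu)>0\qquad\text{on }(-L,0].$$
It vanishes for $\eta\le-L$ and equals $m$ at $0$, so it is an expanding history. The matrix $D$ is diagonal at $-L$ and preserves the vacuum solution. By Eq.(23), the two currents agree.

**Result 3.** *At most two expanding histories with a particle horizon have the same vacuum current on an interval of momenta. They are determined by Eqs.(22) and (16), and their pair numbers are given by Eq.(17). If there are two, they are related by Eqs.(24) and (25). The sign of $\sin2mT$ then distinguishes them, as does the age or the present Hubble rate. Such pairs exist for every $\nu\ge1$.*

### 4.2 Case-II: de Sitter, Power-Law and Schrödinger Models

Let $L=\infty$ and $mT>\pi/2$. Assume that $M'$ is non-decreasing and that, for some $\mu<\kappa_1$,
$$M'(s)\le Ce^{\mu(s-\eta)}M'(\eta)\qquad(\eta\le s\le0).\tag{26}$$
These assumptions cover three standard backgrounds.

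* In de Sitter spacetime $M=m/(1-H\eta)$ and $T=\infty$. Any $\mu>0$ will do.
* For $a\propto t^p$ with $p>1$, we have $M=m[1-(p-1)\eta/T]^{-p/(p-1)}$. Again any $\mu>0$ will do.
* In the Schrödinger model $M=me^{\eta/T}$ and $\mu=1/T$. Equation (12) gives $\Phi(1/T)\ge mT(1-e^{-1})-1$, so $\mu<\kappa_1$ at least when $mT\ge5$.

We shall move the pole $\kappa=\kappa_1$ to a nearby point $\lambda$. Let $\varphi=\varphi(\eta,\kappa)$ and $\hat M=M-2\kappa\sin2\varphi$, and solve
$$\chi'=\hat M+\lambda\sin2\chi,\qquad\chi(0)=\pi/2.$$
For $\lambda=\kappa$ the solution is $\chi=\varphi$. Apply Eq.(15) first with $(\kappa,\varphi)$ and then with $(\lambda,\chi+\pi/2)$. Writing $w=\chi-\varphi$, we get
$$M_\lambda=M+2w',\qquad w'=\lambda\sin2\chi-\kappa\sin2\varphi,\qquad w(0)=w'(0)=0.\tag{27}$$

We must check that $M_\lambda$ is expanding. Let $\xi=|\lambda-\kappa|$ be small, and fix $\eta_1$ such that $\varphi\le\pi/12$ for $\eta\le\eta_1$. On $[\eta_1,0]$ the functions $w,w',w''$ are $O(\xi)$, and $M'$ has a positive lower bound.

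For $\eta\le\eta_1$, as long as $|w|\le\pi/12$, Eq.(27) has the form
$$w'=c(\eta)w+O(\xi)\varphi,\qquad c\ge\lambda.$$
This equation is damped towards the past. Hence $w=O(\xi)$ throughout, and $w(-\infty)=0$.

On the same half-line, $\varphi''=M'-2\kappa\cos2\varphi\,\varphi'$, with $2\kappa\cos2\varphi\ge\kappa$. Since $\varphi'$ is bounded and $M'$ is non-decreasing, integration from $-\infty$ gives $0\le\varphi'\le M'/\kappa$. Differentiating Eq.(27), we then have
$$w''=2\lambda\cos2\chi\;w'+2(\lambda\cos2\chi-\kappa\cos2\varphi)\varphi'=2\lambda\cos2\chi\;w'+O(\xi)M'.$$
Here $2\lambda\cos2\chi\ge\lambda>\mu$. Integrating backwards and using Eq.(26),
$$|w'(\eta)|\le C\xi\left[e^{\lambda(\eta-\eta_1)}+\int_\eta^{\eta_1}e^{\lambda(\eta-s)}M'(s)\,ds\right]\le C_1\xi M'(\eta).$$
It follows that $w''=O(\xi)M'$ as well. Thus $M_\lambda'=(1+O(\xi))M'>0$ uniformly in $\eta$, with $M_\lambda(-\infty)=0$ and $M_\lambda(0)=m$. The age is unchanged, because $w$ vanishes at both ends.

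The product of the two Darboux matrices tends to a diagonal matrix as $\eta\to-\infty$, so it preserves the vacuum solution for real $k$. Its value at $\eta=0$ gives
$$F_\lambda=F\,\frac{(z+\lambda)(z-\kappa)}{(z-\lambda)(z+\kappa)}.$$
The current is therefore unchanged, while $\delta(k)$ is shifted by $2\arctan(\lambda/k)-2\arctan(\kappa/k)$.

**Result 4.** *Each history satisfying the assumptions of this subsection belongs to a one-parameter family of distinct expanding histories with the same age and the same vacuum current. At every $k>0$ the pair number varies along the family. In particular, power-law inflation shows that the constant $\pi/2$ in Result 2 cannot be increased.*

## 5 Interpretation of the Current

For real momentum, Eqs.(6) and (10) give
$$mS>k(1-J),\qquad\frac{k^2-m^2}{k^2+m^2}<J<1.\tag{28}$$
In an expanding history the current of a mode thus cannot change sign while its physical momentum is at least $m$. For $k>0$ it never reverses completely. Inserting the first inequality in Eq.(3) gives $n<\frac12\big(1-k/\sqrt{k^2+m^2}\big)$, in agreement with the bound of [5].

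Complete reversal does take place for the longest waves. With a horizon, Eq.(1) gives $J(0)=\cos2mT$. The integer $N$ counts the reversals completed before the observation, and each of them adds one number $\kappa_j$ to Eq.(18). This gives a quantitative form to the link between rotation and production proposed in [2]. The sign needed in Result 3 says whether the long-wave current is rising or falling.

The modes of [2] are selected by their behaviour at late times, whereas ours are selected at the beginning. The decomposition (2) applies to both. The oscillating terms in the de Sitter current of [2] are transverse to $\mathbf k$ and correspond to the spin term $K\,\hat{\mathbf k}\times\mathbf s$. Results 1 and 4 show that, for the initial vacuum in de Sitter spacetime, this term carries information that $J$ lacks. With a horizon it adds at most one sign.

Discrete momenta can also suffice. Since $|J(k)|\le e^{2L|\operatorname{Im}k|}$, Carlson's theorem shows that the values at $k=(l+\frac32)/R_0$, $l=0,1,\dots$, determine $J$ among histories with $L<\pi R_0/2$. These are the momenta in a closed universe of present radius $R_0$, whose separated modes obey the same equation (1) [17]. Result 3 therefore bounds the ambiguity for such universes too.

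## 6 Pair Spectrum in the Radiation Dominated Universe

One may ask whether $n(k)$ would serve as well as $J(k)$. Consider $M=b(\eta+L)$, with $b=m/L$ and any $L>0$.

We first locate some zeros of $\rho(0,z)$. As $L$ is finite, Eq.(7) is also a contraction for $|\operatorname{Re}z|\le1$ and large $|z|$, and gives $\rho=O(1/z)$. Put
$$W(\eta)=\int_{-L}^\eta\Omega\,ds,\qquad g=\frac{zb}{4\Omega^3}.$$
Both $g'$ and $g''$ are $O(z^{-4})$. After two integrations by parts, the part of Eq.(7) that does not contain $\rho^2$ equals
$$-g(\eta)+g(-L)e^{-2W(\eta)}+O(z^{-5}).$$
Hence $\rho=O(z^{-2})$, and the part containing $\rho^2$ is $O(z^{-5})$. With $W_0=W(0)=zL+O(1/z)$, we obtain
$$\rho(0,z)=-\frac b{4z^2}\left[1+\frac{3m^2}{2z^2}-e^{-2W_0}+O(z^{-3})\right].\tag{29}$$

By Rouché's theorem there is a zero $\zeta_j=i\pi j/L+o(1)$ for every large $j$. Now $W_0$ is imaginary on the imaginary axis and $dW_0/dz\to L$, so $\operatorname{Re}W_0=(L+o(1))\operatorname{Re}z$. Taking the modulus of $e^{-2W_0}$ at the zero, we find
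$$\operatorname{Re}\zeta_j\sim\frac{3m^2}{4L|\zeta_j|^2}>0.\tag{30}$$

Write $\zeta_j=\kappa+i\omega$, and let $v$ be the vacuum solution at $\zeta_j$. Apply Eq.(14) with $v$. Then apply it again at $\bar\zeta_j$, with the transformed solution $D(\bar\zeta_j)\bar v$. Using $(1-R)\bar v=-2ir_2\,\varepsilon\bar v$, we have
$$D(\bar\zeta_j)\bar v=-2i(\omega+\kappa r_2\varepsilon)\bar v.$$
The unit vector belonging to this solution is $(r_1,-r_2,r_3)$ rotated about the second axis through $2\theta$, where $\tan\theta=\kappa r_2/\omega$. The imaginary parts in the two steps cancel, and we get the real function
$$M_j=M-2\kappa\left[r_1(1+\cos2\theta)+r_3\sin2\theta\right].\tag{31}$$

Let $\mathcal D$ be the product of the two Darboux matrices. For $\eta\le-L$ we have $\mathbf r=(0,0,1)$. There $M_j=0$ and $\mathcal D$ is diagonal, so the vacuum solution is preserved. On $(-L,0]$ we have $\mathbf r'=O(|\zeta_j|)$, and Eq.(30) gives
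$$M_j'=b+O(\kappa|\zeta_j|)=b+O(1/j)>0.$$

At $\eta=0$ the condition $\rho=0$ says that $v$ is an eigenvector of $A$. Hence $\mathbf r'(0)=0$. Since $\mathcal D$ depends on $\eta$ only through $\mathbf r$, we have $\mathcal D'(0)=0$, and so
$$\mathcal DA=A_j\mathcal D\qquad\text{at }\eta=0.$$
Taking determinants gives $M_j(0)^2=m^2$, and hence $M_j(0)=m$. For real $k$, the matrix $\mathcal D(0)$ is thus a multiple of a unitary matrix commuting with the Hamiltonian. It preserves the energy $kJ+mS$ of the normalized mode, and by Eq.(3) it preserves $n(k)$.

Finally, near the beginning $f=\frac12b(\eta+L)^2+O((\eta+L)^3)$. Equation (31) gives
$$M_j-M=-4b\,(\operatorname{Re}\zeta_j)(\eta+L)^2+O\big((\eta+L)^3\big).$$
By Eq.(30), infinitely many of the $M_j$ are distinct.

**Result 5.** *At any instant, the radiation dominated universe has the same pair spectrum $n(k)$, for all $k$, as infinitely many expanding histories with the same particle horizon. By Result 3, at most two of these histories share any one vacuum current.*

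## 7 Conclusion

For a free Dirac field that starts in its vacuum in an expanding universe, we have shown that

(i) the pair number is given by the dispersion formula (17)–(18), which involves only the vacuum current when $mT\le\pi/2$;

(ii) with a particle horizon, the vacuum current at one instant fixes the whole history up to at most two possibilities, and two can occur;

(iii) without a horizon this fails for $mT>\pi/2$, in particular in de Sitter spacetime and power-law inflation, although the current together with its spin term always suffices;

(iv) the pair spectrum can leave infinitely many histories undistinguished, even with a horizon.

These are statements about exact data on a prescribed background. The rule (22) uses analytic continuation of the current, and we have not estimated its sensitivity to errors. Back reaction has not been considered.
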